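# Recovery of a time-dependent sound speed and nonlinearity from arbitrary partial data in nonlinear acoustics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quasilinear wave equation of Westervelt type whose sound speed and nonlinear coefficients are unknown and depend on time and space. We show that Dirichlet data in any open part of the lateral boundary, together with one fixed weighted average of the Neumann data, determine all coefficients in the causal diamond between the sources and the receivers. No geometric assumption is made. The diamond may contain points that no reflected ray from the sources reaches.

## 1. Introduction

At the intensities used in medical ultrasound, tissue responds nonlinearly to pressure, and the coefficients of this response are themselves targets for imaging. The usual models are the Westervelt equation and its higher order versions.

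Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary. Put $M=[0,T]\times\overline\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. We write $M^o$ for the interior of $M$ and $z=(t,x)$ for its points. The pressure solves
$$
\partial_t^2p-c^2(z)\Delta p=\sum_{m\ge2}\beta_m(z)\,\partial_t^2(p^m),\qquad p|_\Sigma=f,\qquad p=\partial_tp=0\ \text{ at }t=0. \tag{1.1}
$$
The functions $c>0$ and $\beta_m$ are real and smooth, and $\sum\beta_mp^m$ converges with all derivatives for small $p$. The Dirichlet-to-Neumann map is $\Lambda f=\partial_\nu p|_\Sigma$.

For $n=3$, Uhlmann and Zhang [17, Theorem 1.3] proved that the full map $\Lambda$ determines the $\beta_m$, provided that $c$ is known and the boundary is null-convex. We remove both conditions and use arbitrary partial data.

### 1.1. Main results

We impose the nonvanishing condition of [17] at every point of $M$.

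**Assumption (A).** For each $z\in M$, some $\beta_m(z)$ is nonzero. If $n=2$, we also require that $1-\sum_m m\beta_m(z)p^{m-1}$ is not of the form $e^{bp}$.

The Westervelt equation with a nowhere vanishing coefficient satisfies (A) in every dimension.

A piecewise smooth curve $(t,x(t))$ in $M$ is timelike if $|\dot x|<c$. It may run along the boundary. These curves define the chronological future and past $I^\pm$ of a set.

**Theorem 1.1.** *Let $(c^{(k)},\beta_m^{(k)})$, $k=1,2$, satisfy (A). Let $\Gamma\subset\Sigma$ be open, fix a real $h\in C_c^\infty(\Sigma)$, and put*
$$\mathbb W_k=I_k^+(\Gamma)\cap I_k^-(\{h\neq0\}).$$
*Suppose that*
$$\int_\Sigma h\,\Lambda^{(1)}f=\int_\Sigma h\,\Lambda^{(2)}f\qquad\text{for all small } f\in C_c^\infty(\Gamma).$$
*Then $\mathbb W_1=\mathbb W_2$. On this set $c^{(1)}=c^{(2)}$ and $\beta_m^{(1)}=\beta_m^{(2)}$ for all $m\ge2$.*

Letting $h$ vary gives the following.

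**Corollary 1.2.** *Assume (A), and let $\Gamma,\Gamma'\subset\Sigma$ be open and possibly disjoint. The map $f\mapsto\Lambda f|_{\Gamma'}$, for small $f\in C_c^\infty(\Gamma)$, determines $c$ and all $\beta_m$ in $I^+(\Gamma)\cap I^-(\Gamma')$.*

*In particular, let $\Gamma=(0,T)\times S$ and $\Gamma'=(0,T)\times S'$. Time-independent coefficients are determined in all of $\Omega$ if $T>\max_x\big(d(S,x)+d(x,S')\big)$, where $d$ is the travel time in $\overline\Omega$.*

The region of recovery is optimal, by finite speed of propagation. Assumption (A) cannot be omitted, as Section 8 shows. We assume it on all of $M$, whereas [17] assumes it in the region of recovery. We do not know whether the extra condition for $n=2$ is necessary.

The coefficient $\beta_2$ was recovered in [1, 4]. Damping was included in [19], and stability for time-independent $c$ and $\beta_2$ was studied in [18]. For semilinear equations, Hintz, Uhlmann and Zhai [8] recovered a metric from full data on a null-convex boundary. Liu and Wang [11] treated partial data for a known metric, with null-convex boundary, no conjugate points and no quadratic term. On manifolds without boundary, disjoint sources and receivers were treated in [5], and observations at one point in [16, 12]. For recent progress on the linear time-dependent problem, see [13].

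We use the higher order linearization of Kurylev, Lassas and Uhlmann [10], and their idea that interacting waves act as artificial sources. Gaussian beams were used in such problems in [6, 7]. That one scalar observation can suffice is an idea of [16, 12, 15].

Two difficulties are specific to our setting. First, rays from $\Gamma$ need not reach the whole diamond. We therefore show that the measurement for sources near one point determines the measurement for sources near a later point, to all orders, and we iterate. Second, rays that meet once may refocus, and the two interactions could cancel. We exclude this using quasilinearity: additional waves bend the rays and destroy the refocusing.

The paper is organized as follows. Sections 2 and 3 contain the asymptotic expansion and preliminaries. Section 4 treats refocusing, and Section 5 the interaction of four waves. In Section 6 we move the sources. In Section 7 we recover the coefficients and prove Theorem 1.1. Section 8 gives a linear counterexample.

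## 2. Local well-posedness and the asymptotic expansion

If $f\in C_c^\infty(\Sigma)$ is small in a suitable $C^k$ norm, then (1.1) has a unique small smooth solution; see [2, 1, 17]. By energy estimates, the solution with data $\epsilon f$ has an asymptotic expansion in $\epsilon$ whose terms solve linear problems. We use only these terms, so we work with formal power series.

Put $a_1=c^{-2}$, $a_m=-c^{-2}\beta_m$ for $m\ge2$, and $\alpha(z,p)=\sum_{m\ge1} ma_m(z)p^{m-1}$.

A *source set* $O$ is an open subset of $M^o$ or of $\Sigma$. A *source in $O$* is a formal series $F(\epsilon)$ in finitely many variables, with $F(0)=0$ and real coefficients in $C_c^\infty(O)$. If $O\subset M^o$, let $u$ be the formal solution of
$$\sum_{m\ge1}a_m\partial_t^2(u^m)-\Delta u=F$$
with zero initial and boundary data. If $O\subset\Sigma$, we use $F$ as Dirichlet data instead. Set $\Phi(F)=\int_\Sigma h\,\partial_\nu u$. By polarization, $\Phi$ is determined by its values on sources $\epsilon F_0$. Thus the hypothesis of Theorem 1.1 gives $\Phi^{(1)}=\Phi^{(2)}$ for all sources in $\Gamma$.

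By Borel's lemma we may represent formal series by smooth functions of $\epsilon$. **All identities that involve $\epsilon$ are identities of Taylor series at $\epsilon=0$.** A quantity depending also on $\lambda\to\infty$ is *negligible* if each Taylor coefficient is $O(\lambda^{-\infty})$ with all derivatives.

We write $\alpha,\alpha',\alpha''$ for $\alpha,\partial_p\alpha,\partial_p^2\alpha$ evaluated at $(z,u(z))$. Define
$$L_k\phi=\sum_{m\ge k}\frac{m!}{(m-k)!}\,a_m\partial_t^2(u^{m-k}\phi),\qquad L=L_1-\Delta .$$
Then $L$ is the linearized operator, and $L_1,L_2,L_3$ have leading coefficients $\alpha,\alpha',\alpha''$. The *adjoint state* $w$ solves
$$L^*w=0,\qquad w|_\Sigma=-h,\qquad w=0\ \text{ near }t=T,$$
where $L^*$ is the transpose. Put $W_k=L_k^*w$.

Let $\delta$ denote differentiation with respect to the source in a direction $\delta F$. By multilinearity, $\delta F$ may be complex and may depend on $\epsilon$. Green's formula gives
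$$\delta\Phi=\int_M w\,\delta F\quad(O\subset M^o),\qquad \delta\Phi=-\int_\Sigma\partial_\nu w\,\delta F\quad(O\subset\Sigma). \tag{2.1}$$
With $v=\delta u$, we also have
$$L^*\delta w=-W_2v,\qquad \delta W_k=L_k^*\delta w+W_{k+1}v. \tag{2.2}$$

## 3. Preliminaries

### 3.1. Rays

For covectors $\zeta=(\tau,\xi)$, let $\langle\cdot,\cdot\rangle$ be the symmetric form with $\langle\zeta,\zeta\rangle=\alpha\tau^2-|\xi|^2$. Let $H$ be the Hamilton field of this symbol. A *ray* is the projection of a null bicharacteristic at $\epsilon=0$, followed forward in time and reflected at the boundary. Its *direction* is $\dot x/|\dot x|\in S^{n-1}$.

A ray from $O$ starts transversally from $O$ if $O\subset\Sigma$, and from a fixed time slice of $O$ otherwise. It is *regular* if, after a smooth extension of $c$, it continues beyond time $T$ with finitely many reflections, all transversal. We always take rays from a small neighborhood of one regular ray. Two such rays are never tangent, so they meet finitely often. Two points of a ray are *conjugate* if a nontrivial Jacobi field of a family of rays vanishes at both, modulo the tangent.

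For two media, a source set is *common* if it lies in $\Sigma$, or if the coefficients agree on it and $u^{(1)}=u^{(2)}$ there for all sources in it. The same initial data then define a ray in each medium. On $\Sigma$ these data are the tangential part of the covector, taken close to the direction of $dt$. We join the two rays at their starting point and regard them as one *double ray* in $M^{(1)}\sqcup M^{(2)}$. The flows, the reflections and this joining preserve the form $\zeta\cdot dz$. Statements about rays below apply also to double rays.

**Lemma 3.1.** *Regular rays form an open dense set. Let $\gamma$ be regular.*

*(a) Each point of $\gamma$ has finitely many conjugate points. If an interior point $z_*\ne z$ is not conjugate to $z$, the rays through $z_*$ close to $\gamma$ are pairwise disjoint near $z$.*

*(b) In one medium, the time between conjugate points of $\gamma$ has a positive lower bound.*

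*Proof.* Openness is clear. Rays with a first tangential contact lie in countably many smooth images of the glancing set, which has lower dimension.

Consider a bounded set of initial covectors whose rays have infinitely many transversal reflections in bounded time. The covectors stay bounded by Gronwall's inequality. The images of this set in the cotangent bundle of the boundary at the first, second, and later reflections are disjoint. They have equal symplectic volume and lie in a bounded set, so this volume is zero. This proves density.

The Jacobi fields vanishing at a point form a Lagrangian subspace, whose focal points are isolated. Near a nonconjugate point, the rays through $z_*$ foliate a hypersurface. At a reflection, the incident and reflected hypersurfaces are transversal and meet only on $\Sigma$. This gives (a).

A Jacobi field vanishing at time $t_*$ equals $(t-t_*)R\dot J(t_*)+O((t-t_*)^2)$, where $R$ is the identity or a reflection. This gives (b). ∎

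A null segment in $M^o$ is *short* if its duration is less than a fixed positive continuous function of its starting point. We choose this function so that, for twice that duration, the light cones of both media are smooth, avoid the boundary and bound the causal future. A short segment is then the only causal curve between its ends. Finite speed of propagation gives the following.

**(L)** If all coefficients agree near a point or a short segment, then it has a neighborhood $V$ in which $u^{(1)}=u^{(2)}$ for all sources supported in $V$.

From now on put $P=I_1^-(\{h\ne0\})$.

**Lemma 3.2.** *Let $\mathcal G\subset M^o$ be open, and let $Q=M$ or $Q=P$. Suppose that whenever a regular ray starts in $\mathcal G$ with a short segment lying in $Q$, the end of that segment is in $\mathcal G$. Then $\overline{\mathcal G}\supset I_1^+(\mathcal G)\cap Q$.*

*Proof.* By density of regular rays, $\overline{\mathcal G}$ contains the end of any short segment in $Q$ that starts in $\overline{\mathcal G}$. A timelike curve between interior points can be pushed into $M^o$, and then replaced by a nearby chain of short null segments. ∎

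### 3.2. Gaussian beams

Given a source, a *variation* of a ray $\gamma$ is a smooth family $\gamma_\epsilon$ of rays of the perturbed symbol with $\gamma_0=\gamma$. It is determined by one point $z(\epsilon)$ and the direction there.

We use the Gaussian beam construction with transversal reflections [14]; see also [7, 11]. Take a variation of a regular ray from $O$, with a null covector $\zeta$ of either time orientation. There is a direction $\delta F$, supported close to the starting point, for which $v=\delta u$ has the following form. Up to a negligible error, it is a sum over the smooth pieces of the ray of terms
$$e^{i\lambda\phi}b,\qquad b\sim\sum_{j\ge0}\lambda^{-j}b_j,\qquad \operatorname{Im}\phi\ge C\operatorname{dist}(\cdot,\gamma_\epsilon)^2.$$
On $\gamma_\epsilon$ we have $\phi=0$, $d\phi=\zeta$ and $b_0\ne0$. The beams depend smoothly on all parameters. If $O$ is common, the same $\delta F$ produces beams on both branches of the double ray.

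We solve the first equation of (2.2) with the same phases, integrating the transport equations backward in time. Thus $\delta w$ is a beam of order $-1$. Write its leading amplitude on the ray as $(i\lambda\tau^2)^{-1}\mathcal X b_0$. The first order part of $L^*-L$ is a multiple of $\partial_t$, and $H\tau$ is a multiple of $\tau^2$. Hence
$$H\mathcal X+\rho\,\tau\mathcal X=-W_2\tau^2 \tag{3.1}$$
for a smooth function $\rho(z,\epsilon)$. Moreover, $\mathcal X$ is continuous at reflections and vanishes near $t=T$. So $\mathcal X(z,\zeta)$ is smooth on the covectors of regular rays, and $\mathcal X(z,s\zeta)=s\mathcal X(z,\zeta)$ for $s\neq0$.

Let $v_a,v_b$ be beams on rays that share no starting or reflection point. Then $v_{ab}=\delta_a\delta_bu$ solves $Lv_{ab}=-L_2(v_av_b)$. Where the rays meet, $\zeta_a+\zeta_b$ is not null, so $L$ can be inverted on amplitudes. Up to a negligible error, $v_{ab}$ is supported near the meeting points and has phase $\phi_a+\phi_b$. We have
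$$v_{ab}\simeq-\alpha'\,\frac{(\tau_a+\tau_b)^2}{2\langle\zeta_a,\zeta_b\rangle}\,v_av_b, \tag{3.2}$$
where $\simeq$ denotes equality of leading amplitudes at a meeting point.

### 3.3. Oscillatory integrals

Let $\sigma$ be one more formal variable. Consider finitely many integrals
$$\mathcal I_j=\int_{\mathbb R^d}e^{i\lambda\varphi_j(y,\epsilon,\sigma)}b_j(y,\epsilon,\sigma,\lambda)\,dy,\qquad\operatorname{Im}\varphi_j\ge0,$$
with classical symbols $b_j$ of integer order supported near $y_j$. Assume that $\varphi_j=0$ and $\operatorname{Im}\partial_y^2\varphi_j>0$ at $(y_j,0,0)$. Call $\mathcal I_j$ *persistent* if $\varphi_j$ and $\partial_y\varphi_j$ vanish at $(y(\epsilon),\epsilon,0)$ for some real series $y(\epsilon)$ with $y(0)=y_j$.

**Lemma 3.3.** *If $\sum_j\mathcal I_j$ is negligible modulo $\sigma^k$, then so is the sum of the persistent terms.*

*Proof.* Terms with $\partial_y\varphi_j(y_j,0,0)\neq0$ are negligible. For the others, complex stationary phase with parameters [9, Theorem 7.7.12] gives an expansion $\lambda^{-d/2}e^{i\lambda\Psi_j}B_j$. Here $B_j$ is a classical symbol, and $\Psi_j(\epsilon,\sigma)$ is the value of $\varphi_j$ at its formal complex critical point. All derivatives grow polynomially in $\lambda$, so by interpolation the expansion can be differentiated in the parameters. Each coefficient of $\lambda^{d/2}\mathcal I_j$ in $\sigma$ therefore has the form $e^{i\lambda\Psi_j(\epsilon,0)}B$, with $B$ in the integral domain $\mathbb C[[\epsilon]]((\lambda^{-1}))$.

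Exponentials with distinct series $\Psi_j(\epsilon,0)$ are linearly independent over this ring. Indeed, apply $B_1(\partial_\lambda-i\Psi_1)-\partial_\lambda B_1$ to a shortest relation $\sum e^{i\lambda\Psi_j}B_j=0$. The first term disappears. The others survive, with leading coefficients given by $i(\Psi_j-\Psi_1)B_1B_j$. This is a contradiction.

It remains to show that $\Psi_j(\epsilon,0)=0$ only for persistent terms. Suppose that $\Psi_j(\epsilon,0)=0$ and the critical point $y(\epsilon)$ is not real. On some line in $\epsilon$ we have $\operatorname{Im}y=\epsilon^me+O(\epsilon^{m+1})$ with $e\ne0$. Then
$$\operatorname{Im}\varphi_j(\operatorname{Re}y,\epsilon,0)=-\tfrac12\epsilon^{2m}\,e\cdot(\operatorname{Im}\partial_y^2\varphi_j)e+O(\epsilon^{2m+1}),$$
which contradicts $\operatorname{Im}\varphi_j\ge0$. ∎

### 3.4. Null covectors

Three distinct directions lie on a circle in $S^{n-1}$, of radius $r$ say. Their null covectors span a three-dimensional space $E$. Let $\mathcal K$ be the square of the linear form $\tau|_E$ in the metric dual to $\langle\cdot,\cdot\rangle|_E$. If $\omega_0$ is the center of the circle, then $E$ has an orthogonal basis consisting of $(\alpha^{-1/2},-\omega_0)$ and two spatial covectors. Hence $\mathcal K=1/(\alpha r^2)$. Put
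$$\mathcal N=\alpha''-(\alpha')^2\mathcal K.$$

Call the triple *active* at $z$ if $\alpha\,\partial_p^2\alpha-r^{-2}(\partial_p\alpha)^2$ is a nonzero series in $p$. Then $\mathcal N\ne0$ whenever the series $u(z)$ is nonzero. If $n=2$, then $r=1$ and every triple is active by (A). If $n\ge3$, at most one value of $r$ is inactive. So for any two directions, a dense set of third directions gives an active triple.

A *quadruple* consists of four rays through an interior point, its *vertex*, whose directions are distinct and lie on a circle. Equivalently, their covectors are pairwise independent and can be scaled so that $\zeta_1+\dots+\zeta_4=0$. We always use this scaling.

**Lemma 3.4.** *(a) Suppose that $\sum_j\mathcal X(z,\zeta_j)=0$ for all quadruples at $z$ with directions in a spherical cap. Then $\mathcal X(z,\zeta)=X(z)\cdot\zeta$ on that cap, for a unique vector $X(z)$.*

*(b) Let $I$ be an interval and $B$ a spatial domain. Let $X$ be a smooth vector field on $I\times B$, and suppose that*
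$$H(X\cdot\zeta)+\rho\,\tau X\cdot\zeta=-W\tau^2$$
*for an open set of null directions, with $\rho,W$ independent of $\zeta$. Suppose that $X=0$ on $I\times B_0$, where $B_0$ is a nonempty open subset of $B$ or of a smooth part of $\partial B$. Then $X=0$ and $W=0$.*

*Proof.* (a) Use stereographic coordinates $y$, scaling the covectors so that their components span the functions $1,y_i,|y|^2$. On each line or circle, $\mathcal X$ agrees with an element of this span. The lines show that $\mathcal X$ is a quadratic polynomial in $y$. The circles show that its quadratic part is a multiple of $|y|^2$.

(b) The difference of the two sides is a quadratic form that vanishes on an open part of the cone, so it is a multiple of $\langle\zeta,\zeta\rangle$. Write $X=(X^0,X')$. The terms quadratic in $\xi$ show that $X'(t,\cdot)$ is a Euclidean conformal Killing field. Such a field is zero if it vanishes on a hypersurface, so $X'=0$. The mixed terms give $\nabla X^0=\alpha\partial_tX'+\frac12\rho X'=0$. ∎

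## 4. The interaction of two waves with a ray

Variations *meet at* $z$ if they contain a common point $z(\epsilon)$ with $z(0)=z$.

**Definition.** Two or more distinct regular rays from $O$ are *locked from $z$ to $z'$* if, for every source in $O$, all variations that meet at $z$ also meet at $z'$. Here $z\ne z'$ are common interior points of the rays, other than starting points.

Any pair from a locked triple is locked. We will often combine sources and variations by giving each its own variables and adding the sources and the increments of the points and directions. In this way finitely many failures of locking from $z$ can be realized at once, on top of any given source. We can also make the series $u(z)$ nonzero, by adding the real or imaginary part of a beam of fixed large frequency.

**Lemma 4.1.** *Let $\gamma,\gamma'$ be locked from $z$ to $z'$. The following holds for all but finitely many points $z_*$ of $\gamma$ between $z$ and $z'$. Every active triple $\gamma,\gamma_a,\gamma_b$ through $z_*$, with $\gamma_a,\gamma_b$ close enough to $\gamma$, is locked from $z_*$ to another point of $\gamma$ between $z$ and $z'$.*

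*Proof.* Let $S$ be the finite set consisting of $\gamma\cap\gamma'$ and the starting and reflection points of $\gamma$. Take $z_*\notin S$ conjugate to no point of $S$. By Lemma 3.1, the rays $\gamma,\gamma_a,\gamma_b$ are pairwise disjoint near $S$. It follows that $\gamma_a,\gamma_b$ meet neither on the boundary nor on $\gamma'$. They also avoid the starting and reflection points of $\gamma'$.

Suppose the conclusion fails. Choose a source and variations of the triple that meet at $z_*$, with $\mathcal N\ne0$ there, and at no other point between $z$ and $z'$. Choose a variation of $\gamma'$ that meets $\gamma_\epsilon$ at $z$. Take beams $v_a,v_b$ on the variations of $\gamma_a,\gamma_b$. Scale their covectors so that at $z_*(\epsilon)$
$$\langle\zeta_a,\zeta\rangle=-\langle\zeta_b,\zeta\rangle=:e,$$
where $\zeta$ is the covector of $\gamma_\epsilon$.

We now add the sources of $v_a,v_b$ with new variables, treating real and imaginary parts separately. We vary $\gamma_\epsilon,\gamma'_\epsilon$ with the point $z(\epsilon)$ and their spatial covectors there held fixed.

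*First derivatives.* The symbol changes by $\alpha'v_a\tau^2$. Along $\gamma_\epsilon$ this is negligible except near crossings with $\gamma_a$. At a crossing the phase has derivative $2e_a\neq0$, where $e_a=\langle\zeta_a,\zeta\rangle$. The linearized Hamilton equations can therefore be solved there by inverting on amplitudes. Hence $(\delta_az,\delta_a\zeta)$ is negligible away from the crossings. At a crossing, for any covector $\eta$ with time component $\eta_0$,
$$\delta_a\zeta\simeq-\frac{\alpha'v_a\tau^2}{2e_a}\zeta_a,\qquad \eta\cdot\delta_az\simeq\frac{\alpha'v_a}{i\lambda}\Big(\frac{\tau\eta_0}{e_a}-\frac{\tau^2\langle\zeta_a,\eta\rangle}{2e_a^2}\Big). \tag{4.1}$$
The same holds for $b$, and along $\gamma'_\epsilon$.

*The mixed derivative.* It solves the linearized Hamilton equations with a forcing term of phase $\phi_a+\phi_b$. This forcing is negligible along $\gamma'_\epsilon$. Along $\gamma_\epsilon$ it is concentrated at the common points of the triple. Its $z$ component has order zero in $\lambda$. Its $\zeta$ component has leading part
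$$-i\lambda\Big[(\zeta_a+\zeta_b)\tau^2(\alpha''v_av_b+\alpha'v_{ab})+\sum_{(j,l)=(a,b),(b,a)}\zeta_j\,\alpha'v_j\big(2\tau\,\delta_l\tau+i\lambda\tau^2\zeta_j\cdot\delta_lz\big)\Big].$$
Put $g=\langle\zeta_a,\zeta_b\rangle$. By (3.2) and (4.1), at $z_*(\epsilon)$ this equals
$$-i\lambda\tau^2v_av_b(\zeta_a+\zeta_b)\Big[\alpha''-(\alpha')^2\Big(\frac{(\tau_a+\tau_b)^2}{2g}+\frac{\tau(\tau_a-\tau_b)}{e}+\frac{\tau^2g}{2e^2}\Big)\Big].$$
Computing $\mathcal K$ in the basis $\zeta_a+\zeta_b,\ \zeta_a-\zeta_b,\ \zeta$ shows that the square bracket is $\mathcal N$.

*The contradiction.* The varied rays still meet at $z'$, and their first derivatives there are negligible. Differentiate the meeting condition twice. We find that $\pi(\delta_a\delta_bz)$ is negligible at $z'(\epsilon)$, for every linear form $\pi$ that annihilates the tangents of $\gamma_\epsilon$ and $\gamma'_\epsilon$.

By Duhamel's formula, this quantity is a sum of one-dimensional integrals as in Lemma 3.3. A persistent integral requires a meeting point of the three variations, so only the one at $z_*$ is persistent. Its leading coefficient must vanish. Since $\mathcal N\neq0$, we may cancel $\mathcal N$ and set $\epsilon=0$ to get
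$$J(z')\in\operatorname{span}(\dot\gamma,\dot\gamma').$$
Here $J$ is the Jacobi field with data $(\delta z,\delta\zeta)=(0,\zeta_a+\zeta_b)$ at $z_*$.

The covector $\zeta_a+\zeta_b$ is orthogonal to $\zeta$ and not parallel to it. So $J$ comes from a nontrivial family of rays through $z_*$, and $\zeta\cdot J=0$. Since $\zeta\cdot\dot\gamma'\ne0$ at $z'$, the vector $J(z')$ is tangent to $\gamma$. Thus $z'\in S$ is conjugate to $z_*$, a contradiction. ∎

**Proposition 4.2.** *No pair of rays is locked between two points of the same medium.*

*Proof.* Otherwise apply Lemma 4.1 with $z_*$ in the middle third of the time interval. We obtain a locked pair $\gamma,\gamma_a$ on an interval at most two thirds as long. Repeat until the interval is shorter than the bound in Lemma 3.1(b). In the next step, rays through $z_*$ close enough to $\gamma$ cannot meet $\gamma$ again in the interval. This contradicts Lemma 4.1. ∎

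## 5. The nonlinear interaction of four waves

### 5.1. The leading term

Call a quadruple *generic* if its triples are active and no two of its rays share a starting or reflection point. Generic quadruples are dense. Indeed, pairs of rays through an interior point form an immersed manifold of dimension $3n-1$, onto which quadruples project submersively. Pairs sharing a starting or reflection point form countably many manifolds of dimension $3n-2$.

Fix a source and a generic quadruple with vertex $z$. By Proposition 4.2, we can add auxiliary variables to the source and vary the quadruple so that:

- the variations meet at $z$, with $\sum_j\zeta_j(\epsilon)=0$ and $\mathcal N\neq0$;
- no two of them meet at another point of the same medium.

We call such a choice *prepared*. Setting the auxiliary variables to zero restores the given source, vertex and directions. Let $v_1,\dots,v_4$ be the corresponding beams.

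**Lemma 5.1.** *Up to a negligible error, $\delta_1\delta_2\delta_3\delta_4\Phi$ is a finite sum of integrals as in Lemma 3.3. For a prepared choice, only the integral at $z$ is persistent. It equals*
$$C(\epsilon)\,\lambda^{\frac{1-n}2}\Big(\mathcal N\sum_{j=1}^4\mathcal X(z(\epsilon),\zeta_j)+O(\lambda^{-1})\Big),\qquad C(0)\ne0,$$
*where $C$ depends only on the beams near $z$. This integral is negligible if $w$ vanishes in a fixed neighborhood of $z$ for all sources in $O$.*

*Proof.* For an index set $A$, write $v_A$ for the corresponding mixed derivative of $u$. Differentiating the equation and using Green's formula gives
$$\delta_1\delta_2\delta_3\delta_4\Phi=-\sum_{\pi}\int W_{|\pi|}\prod_{A\in\pi}v_A.$$
The sum is over partitions of $\{1,2,3,4\}$ with at least two blocks. By (2.2), the term with blocks $\{i,j,k\},\{l\}$ equals
$$\int\delta_lw\,Lv_{ijk}=-\int\delta_lw\,\big(L_3(v_iv_jv_k)+L_2(v_iv_{jk}+v_jv_{ik}+v_kv_{ij})\big). \tag{5.1}$$
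All factors are now described in Section 3.2. Each integrand has phase $\sum_j\phi_j$ and is concentrated at interior meeting points. Persistence at such a point forces the variations to meet there.

The terms (5.1) have amplitudes of order one, and all others have order zero. At the vertex, the covectors $\zeta_i+\zeta_j$, $\zeta_i+\zeta_k$, $\zeta_j+\zeta_k$ form an orthogonal basis of $E$. The three fractions from (3.2) therefore add up to $\mathcal K$. So the integrand of (5.1) has leading part $-i\lambda\,\mathcal N\mathcal X(z(\epsilon),\zeta_l)\,v_1v_2v_3v_4$, and stationary phase gives the formula. The last assertion holds because every term contains $w$ or some $\delta_lw$. ∎

### 5.2. Unique continuation

Let $\mathcal R$ be an open set of regular rays from $O$. Let $N\subset M^o$ be a connected open set covered by these rays after their starting points. Fix $G\in C_c^\infty(N)$ and $k\ge1$. In this subsection we use sources $F+\sigma G$, with $F$ any source in $O$, and we compute modulo $\sigma^k$.

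Let $w$ be the adjoint state of one medium, or the difference of the adjoint states of two media whose coefficients and solutions agree in $N$. In the second case $W_j$ and $\mathcal X$ also denote differences. We say that $w$ is *balanced* if $\sum_j\mathcal X(z,\zeta_j)=0$ for all $F$ and all quadruples from $\mathcal R$ with vertex in $N$.

**Proposition 5.2.** *Let $w$ be balanced. If $w$ vanishes for all $F$ on a fixed nonempty open subset of $N$, then it vanishes in $N$ for all $F$.*

*The same conclusion holds if $N$ is the interior part of a small neighborhood of a starting point in $O\subset\Sigma$, and $w$ has zero Cauchy data on $O$ for all $F$.*

*Proof.* Work in a box $I\times B\subset N$ on which some fixed $a_m$, $m\ge2$, has no zeros and a fixed cap of directions belongs to $\mathcal R$. Suppose that $w=0$ on $I\times B_0$ for all $F$, with $B_0\subset B$ open and nonempty. We show that $w=0$ on $I\times B$.

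*Step 1: $W_2=0$.* By Lemma 3.4(a), $\mathcal X=X\cdot\zeta$ with $X$ smooth. On $I\times B_0$ we have $\delta w=0$, so $X=0$ there. By (3.1) and Lemma 3.4(b), $W_2=0$ on the box.

*Step 2: $W_j=0$ for all $j\geq2$.* For a beam $v$, (2.2) now gives
$$L^*\delta w=0,\qquad L_2^*\delta w=-W_3v. \tag{5.2}$$
At any given point we may cancel the factor $\alpha'$. Indeed, by (A) it becomes a nonzero series at $\sigma=0$ after we add an auxiliary source, and we can remove that source afterwards.

The second equation in (5.2) therefore shows that the amplitude of order $-1$ of $\delta w$ vanishes to infinite order on the ray. Write the next amplitude on the ray as $(\lambda\tau)^{-2}Zb_0$. Then (5.2) gives
$$\alpha'Z=W_3,\qquad HZ+\rho\,\tau Z=0 .$$
By the first identity, $Z$ is independent of the beam. It is a smooth function of $z$, because the beams depend smoothly on parameters. The second identity holds for an open set of directions, so $\nabla_xZ=0$. Since $Z=0$ on $I\times B_0$, we get $Z=0$ and $W_3=0$.

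Now $L_2^*\delta w=0$, so every amplitude of $\delta w$ vanishes to infinite order on the ray. By (2.2), $W_j=0$ implies $W_{j+1}=0$.

*Step 3: $w=0$.* Otherwise let $w^0$ be a nonzero Taylor coefficient of $w$ on the box, of lowest degree. The equations $L^*w=0$ and $W_m=0$ give
$$\partial_t^2(a_1w^0)=\Delta w^0,\qquad\partial_t^2(a_mw^0)=0.$$
The second equation expresses all time derivatives of $w^0$ through $Y=(w^0,\partial_tw^0)$. The first equation and its time derivative then give $|\Delta Y|\le C|Y|$. Elliptic unique continuation on each time slice [9, Section 17.2] gives $w^0=0$, a contradiction.

*Step 4.* By uniqueness for the Cauchy problem for $L^*$, the function $w$ also vanishes in the domain of dependence of each slice of $I\times B$. Hence the largest open set on which $w=0$ for all $F$ is closed in $N$, and so equals $N$.

In the boundary case we take $B_0\subset\partial\Omega$. Near a starting point, $\delta w$ is the sum of a beam and its reflection. Its Cauchy data vanish, so the leading amplitude vanishes at that point. This gives $X=0$ and then $Z=0$ on $I\times B_0$. Step 3 uses unique continuation from Cauchy data. ∎

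## 6. Moving the sources

**Proposition 6.1.** *Let $O$ be common, with $\Phi^{(1)}=\Phi^{(2)}$ for sources in $O$. Consider a short initial segment of a regular double ray from $O$, or only its starting point if $O\subset\Sigma$. Suppose that all coefficients agree near it. Then $\Phi^{(1)}=\Phi^{(2)}$ for interior sources in a neighborhood of its endpoint.*

*If $O\subset M^o$, the two media may have different weights $h$.*

*Proof.* Take $V$ from (L) and shrink $O$ into $V$. Let $\mathcal R$ be a small neighborhood of the ray. If $O\subset M^o$, let $N\subset V$ be the part of a thin neighborhood of the segment that lies after the starting time. Then $N$ meets $O$. If $O\subset\Sigma$, let $N$ be the interior part of a small neighborhood of the starting point.

Fix $G\in C_c^\infty(N)$. We prove by induction on $k$ that
$$\Phi^{(1)}(F+\sigma G)=\Phi^{(2)}(F+\sigma G)\mod\sigma^k\qquad\text{for all sources $F$ in }O. \tag{6.1}$$
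For $k=1$ this is the hypothesis.

Assume (6.1), and put $w=w^{(1)}-w^{(2)}$. Take a generic quadruple with vertex in $N$ and prepare it for both media at $\sigma=0$. Use the same vertex and directions for all $\sigma$. The beams of the two media coincide in $V$. Apply $\delta_1\delta_2\delta_3\delta_4$ to (6.1). Lemmas 3.3 and 5.1 give
$$\mathcal N\sum_j\big(\mathcal X^{(1)}-\mathcal X^{(2)}\big)(z(\epsilon),\zeta_j)=0\mod\sigma^k.$$
We cancel $\mathcal N$, which is nonzero at $\sigma=0$, and set the auxiliary variables to zero. By density of generic quadruples, $w$ is balanced.

By (2.1) and (6.1), $w$ vanishes on $O$, or has zero Cauchy data there, modulo $\sigma^k$. Proposition 5.2 gives $w=0$ in $N$ modulo $\sigma^k$. Since $\partial_\sigma(\Phi^{(1)}-\Phi^{(2)})=\int wG$, this proves (6.1) for $k+1$. Finally take $F=0$. ∎

The next result shows that the single weight $h$ detects interactions near every relevant ray.

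**Proposition 6.2.** *Let $O$ be common, with $\Phi^{(1)}=\Phi^{(2)}$ for sources in $O$. Suppose that the first branch of a regular double ray lies in $P$ at a time $t_1$ after its start. Then every neighborhood $\mathcal R$ of this ray contains a pair locked from a point of $M^{(1)}\cap\{t>t_1\}$ to a point of $M^{(2)}$.*

*Proof.* Suppose not. We may assume that the rays of $\mathcal R$ start before $t_1$. Let $N\subset M^o\cap\{t>t_1\}$ be a thin connected neighborhood of the interior points of the first branch with $t_1<t<T$, covered by $\mathcal R$.

A generic quadruple with vertex in $N$ can now be prepared so that, in addition, no two variations meet in $M^{(2)}$. Then $\delta_1\delta_2\delta_3\delta_4\Phi^{(2)}$ has no persistent term. As before, $w^{(1)}$ is balanced, with $G=0$. It vanishes near $t=T$. So Proposition 5.2 gives $w^{(1)}=0$ in $N$ for all sources in $O$.

Next, for $G\in C_c^\infty(N)$, we claim that
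$$\Phi^{(1)}(F+\sigma G)=\Phi^{(1)}(F)\mod\sigma^k$$
for every $k$. We repeat the induction in Proposition 6.1. The same four directions $\delta_jF$ produce beams for both sides, since $G$ acts after their launch. On the right, the only persistent integral is the one at the vertex. It is negligible by the last assertion of Lemma 5.1. Hence the adjoint state of the left side is balanced modulo $\sigma^k$. It vanishes near $t=T$, and therefore in $N$. This gives the claim for $k+1$.

Taking $F=0$, we get $\Phi^{(1)}=0$ for sources in $N$. Apply Proposition 6.1 to two copies of the first medium, with weights $h$ and $0$. By Lemma 3.2, a dense set of points of $I_1^+(N)$ have neighborhoods in which all sources give $\Phi^{(1)}=0$. By (2.1) and continuity, $w^{(1)}|_{\epsilon=0}$ vanishes in $I_1^+(N)$. But $N$ meets $P$, so $I_1^+(N)$ contains a boundary point where $w^{(1)}=-h\ne0$. This is a contradiction. ∎

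## 7. The recovery of the sound speed and the nonlinear terms

**Proposition 7.1.** *Let $O$ be common, with $\Phi^{(1)}=\Phi^{(2)}$ for sources in $O$. Let $\gamma_0$ be a regular double ray from $q_0\in O$, and let $q\in P$. Suppose that one of the following holds:*

- *$q=q_0\in\Sigma$;*
- *$[q_0,q]$ is a short segment of the first branch, and all coefficients agree near each point of $[q_0,q)$.*

*Then all coefficients agree near $q$.*

*Proof.* *Step 1: rays that meet in the first medium meet in the second.* Choose $\ell>0$ so that, up to time $t(q)+\ell$, neither branch of $\gamma_0$ has reflections or conjugate points, and the first branch lies in $P$. Let $\mathcal R$ be a small neighborhood of $\gamma_0$. Let $U=I\times B$ be a small box around $q$, where $B$ is a ball intersected with $\overline\Omega$. We can arrange the following.

(∗) Two rays of $\mathcal R$ that meet in $M^{(2)}$ at a time in $[t(q)+\ell/2,\,t(q)+\ell]$ do not meet in $M^{(1)}$ before time $\sup I$.

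Otherwise, as $\mathcal R$ and $U$ shrink, normalized differences of such rays give a nontrivial Jacobi field on $\gamma_0$. It vanishes on the first branch at a time at most $t(q)$, and on the second branch at a later time. The Jacobi fields of the two branches agree up to $q$. So the second branch would have conjugate points.

By Proposition 6.2, a dense set of rays $\gamma\in\mathcal R$ belong to pairs locked from a point of $M^{(1)}$ later than $U$ to a point of $M^{(2)}$. Fix such a $\gamma$ and apply Lemma 4.1 and Proposition 4.2. For all but finitely many $z\in U$ on its first branch, each active triple $\gamma,\gamma_a,\gamma_b$ through $z$ and close to $\gamma$ is locked from $z$ to some $z'\in M^{(2)}$.

We have $t(z')\le t(q)+\ell$. Otherwise apply Lemma 4.1 and Proposition 4.2 to the pair $\gamma,\gamma_a$, with $z_*\in M^{(2)}$ in the time range of (∗). This gives rays that meet at $z_*$ and also in $M^{(1)}$ before $z$, contrary to (∗).

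Up to time $t(q)+\ell$, two rays of $\mathcal R$ meet at most once in each medium. Fix $\gamma_a$, move $\gamma_b$ and use continuity. For every source, all perturbed rays through $z$ with directions near that of $\gamma$ pass through one point $z'(\epsilon)$ of $M^{(2)}$.

*Step 2: a conformal map.* Fix a source. For $z\in U$ and $\omega$ in a small cap, consider the perturbed ray through $z\in M^{(1)}$ with direction $\omega$. Let $(t,x(t;z,\omega,\epsilon))$ be its second branch, extended slightly backward if $q\in\Sigma$.

For $\gamma_0$, with $z=q$ and $\epsilon=0$, the function $|\partial_\omega x|^2$ has a nondegenerate zero minimum at $t=t(q)$. It has no other zero up to time $t(q)+\ell$. This minimum depends smoothly on the parameters and defines a point $\Theta_\epsilon(z,\omega)$ of the second branch. In the situation of Step 1 this point is $z'(\epsilon)$. So $\partial_\omega\Theta_\epsilon=0$ on a dense set, and hence everywhere.

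Thus the rays through $z$ pass through a point $\Theta_\epsilon(z)$ that is smooth in $z$. Let $\zeta$ and $\tilde\zeta=(\tilde\tau,\tilde\xi)$ be the covectors of a ray at these two points. Invariance of $\zeta\cdot dz$ gives $\zeta=d\Theta_\epsilon^T\tilde\zeta$. Since the covectors $\zeta$ span the cotangent space, $d\Theta_\epsilon$ is invertible. It relates open parts of the two null cones, so it is conformal.

If $q\in\Sigma$, then $\Theta_\epsilon$ fixes the boundary and preserves its inner side. Otherwise $\Theta_0$ is the identity near the points of $[q_0,q)\cap U$.

*Step 3: $\Theta_0(t,x)=(\theta(t),x)$.* Fix an interior point $z\in U$ and a source for which $\alpha'(z)\ne0$ in the first medium. Differentiate in the direction of a beam through $z$ with covector $\eta$. Follow another ray through $z$, with covector $\zeta$, holding its initial data fixed. Since $\Theta$ maps its first branch into its second,
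$$\tilde\zeta\cdot\delta\tilde z-\zeta\cdot\delta z=\tilde\zeta\cdot(\delta\Theta)(z).$$
The right side is linear in $\zeta$. By (4.1), $\zeta\cdot\delta z\simeq\alpha'v\tau^2/(2i\lambda\langle\eta,\zeta\rangle)$, and the same formula holds in the second medium. Multiply by $\lambda$ and let $\lambda\to\infty$. We find that
$$\frac{A\tau^2-\tilde A\tilde\tau^2}{\langle\eta,\zeta\rangle}$$
is linear in $\zeta$, for series $A\neq0$ and $\tilde A$ that are independent of $\zeta$.

Take the lowest order terms in $\epsilon$. On the null cone, $\langle\eta,\zeta\rangle$ vanishes to second order at $\zeta=\eta$. Hence, at $\epsilon=0$, the ratio $\tilde\tau/\tau$ has a critical point at $\eta$. Since $\eta$ ranges over an open set, this ratio depends only on $z$.

Thus $d\Theta_0$ preserves the direction $\partial_t$, and by conformality also its orthogonal complement. So $\Theta_0=(\theta(t),\psi(x))$ with $\psi$ conformal. The map $\psi$ is the identity on an open set, or it fixes a piece of $\partial\Omega$ and preserves the inner side. Hence $\psi$ is the identity, by Liouville's theorem if $n\ge3$ and by holomorphy if $n=2$. Also $\theta(t(q))=t(q)$.

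*Step 4: $\Theta_\epsilon=\Theta_0$.* From now on $F=\epsilon F_0$. If $q\in\Sigma$, the claim holds on the boundary. Otherwise the two light cones of $q_0$ are tangent at $q$, with the same outer side. So there is a ball $B_0\subset B$ such that $\{t(q)\}\times\overline{B_0}$ lies outside both causal futures of $q_0$. Shrink $O$ and $I$. The source then has no effect on the past of $I\times B_0$ in the first medium, or on the past of its image in the second. Hence $\Theta_\epsilon=\Theta_0$ on $I\times B_0$.

Suppose that $\Theta_0^{-1}\Theta_\epsilon=\mathrm{id}+\epsilon^kX+O(\epsilon^{k+1})$. By Step 3, this map is conformal between two symbols of the form $a(z,\epsilon)\tau^2-|\xi|^2$ that agree at $\epsilon=0$. At order $\epsilon^k$ this gives $H(X\cdot\zeta)=-W\tau^2$ on the null cone, for some function $W$. Lemma 3.4(b) gives $X=0$. By induction $\Theta_\epsilon=\Theta_0$, and therefore
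$$\alpha^{(2)}\big(\Theta_0z,u^{(2)}(\Theta_0z)\big)=\theta'(t)^2\,\alpha^{(1)}\big(z,u^{(1)}(z)\big). \tag{7.1}$$
Shrink $U$ so that it is covered by rays from the smaller set $O$.

*Step 5: the sound speed.* Let $v$ and $\tilde v$ be the coefficients of $\epsilon$ in $u^{(1)}$ and $u^{(2)}\circ\Theta_0$. At each $z$ they are linear functionals of $F_0$, and beams show that both are nonzero. By (A), the first nonconstant terms in (7.1) show that a power of $\tilde v(z)$ is a nonzero multiple of the same power of $v(z)$. So the two functionals have the same kernel. Hence $\tilde v=\kappa v$, with $\kappa$ smooth, nowhere zero and independent of $F_0$. Moreover, $\kappa=1$ on the boundary if $q\in\Sigma$, and on an open subset of $U$ by (L) otherwise.

Put $a=a_1^{(1)}$. By (7.1) at $\epsilon=0$, the two linear equations are
$$a\,\partial_t^2v=\Delta v,\qquad a\Big(\partial_t^2-\frac{\theta''}{\theta'}\partial_t\Big)(\kappa v)=\Delta(\kappa v).$$
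Subtracting $\kappa$ times the first from the second gives
$$a\Big(2\kappa_t-\frac{\theta''}{\theta'}\kappa\Big)v_t-2\nabla\kappa\cdot\nabla v+\Big(a\kappa_{tt}-a\frac{\theta''}{\theta'}\kappa_t-\Delta\kappa\Big)v=0.$$
Testing with beams in an open set of directions shows that all three coefficients vanish. That is,
$$\nabla\kappa=0,\qquad \theta''/\theta'=2\kappa_t/\kappa,\qquad (1/\kappa)_{tt}=0.$$
Hence $\kappa=1$, and then $\theta(t)=t$. So $c^{(1)}=c^{(2)}$ in $U$, and $u^{(2)}-u^{(1)}=O(\epsilon^2)$ there.

*Step 6: the nonlinear terms.* Suppose that some coefficients differ in $U$. Let $j$ be the least index with $a_j^{(1)}\ne a_j^{(2)}$, and let $l\ge2$ be the least index with $a_l^{(1)}\neq0$. Pass to an open set on which $j$ and $l$ are constant. By (7.1),
$$\alpha^{(1)}(z,u^{(2)})-\alpha^{(1)}(z,u^{(1)})=(\alpha^{(1)}-\alpha^{(2)})(z,u^{(2)}).$$
Where $v\ne0$, this reads
$$(u^{(2)}-u^{(1)})\,l(l-1)a_l^{(1)}(\epsilon v)^{l-2}=j\big(a_j^{(1)}-a_j^{(2)}\big)(\epsilon v)^{j-1}(1+O(\epsilon)).$$
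Thus $u^{(2)}-u^{(1)}=\mu\,v^m\epsilon^m+O(\epsilon^{m+1})$, where $m=j+1-l$ and $\mu$ is smooth, nonzero and independent of $F_0$. We have $2\le m<j$.

The two equations agree up to order $m$, so $(a\partial_t^2-\Delta)(\mu v^m)=0$. This identity extends to the zeros of $v$ by continuity, and to complex $F_0$ by polarization. Take $v=v_a+v_b$, with two beams that cross at a point and equal $1$ there to leading order. The coefficient of $\lambda^2$ at that point is
$$-2m(m-1)2^{m-2}\mu\,\langle\zeta_a,\zeta_b\rangle\ne0.$$
This is a contradiction. ∎

*Proof of Theorem 1.1.* Let $\mathcal G$ be the union of all common source sets in $M^o$ for which $\Phi^{(1)}=\Phi^{(2)}$. Take $q\in\mathbb W_1$. The set $\Gamma\cap I_1^-(q)\subset P$ is open in $\Sigma$ and nonempty, so it contains the starting point of a regular double ray. Propositions 7.1 and 6.1, together with (L), show that all nearby interior points lie in $\mathcal G$. Hence $q\in I_1^+(\mathcal G)\cap P$.

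Now let a regular double ray start in $\mathcal G$ with a short segment in $P$. By Proposition 7.1, the segment has no first point near which the coefficients fail to agree. So they agree near the whole segment. By Proposition 6.1 and (L), its end lies in $\mathcal G$. Lemma 3.2 gives $q\in\overline{\mathcal G}$, and the coefficients agree at $q$ by continuity.

By symmetry they also agree on $\mathbb W_2$. A curve from $\Gamma$ to $\{h\ne0\}$ that is timelike for one speed is therefore timelike for the other. So $\mathbb W_1=\mathbb W_2$. ∎

## 8. The role of Assumption (A)

Theorem 1.1 is false without (A), even for time-independent speeds. The following example is in the spirit of the warped product examples of Daudé, Kamran and Nicoleau [3].

Let $\Omega=\{e^{-1}<|x|<e\}$ and let all $\beta_m$ vanish. Put $c^\pm(x)=|x|\,b(\pm\log|x|)$, where $b>0$ is smooth and not even. Place the sources on the outer sphere and the receivers on the inner one.

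Set $s=\log|x|$ and $p=|x|^{1-n/2}y$. A Laplace transform in $t$ and an expansion in spherical harmonics reduce the equations to $y''=Q(\pm s)y$ on $[-1,1]$. Here $Q>0$ for positive values of the Laplace variable. For $c^+$, the data of each mode are determined by $y_1(1)$, where $y_1(-1)=0$ and $y_1'(-1)=1$. For $c^-$, they are determined in the same way by $y_2(-1)$, where $y_2$ solves the same equation as $y_1$ with $y_2(1)=0$ and $y_2'(1)=-1$.

The Wronskian of $y_1$ and $y_2$ is constant, so $y_1(1)=y_2(-1)$. The two different speeds therefore give the same data for every $T$.
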